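# Precise asymptotics for the leftmost particle of branching subordinators

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a branching subordinator, particles move along subordinators and place their children to their right. For a class of such systems without exponential moments, Kagan and Véchambre showed that the leftmost position at time $t$ lies between two constant multiples of $t^\gamma$, where $\gamma\in(0,1)$. Under weaker hypotheses, we determine this position up to a tight additive error. We characterize the convergence of its ratio to $t^\gamma$ and compute the limit. For a class of systems that includes their binary example, we also prove convergence in law on the vanishing scale of the fluctuations. The limit is a Gumbel law with a random shift given by an exponential functional of a stable subordinator.

## 1 Introduction

We study the position $\underline Y(t)$ of the leftmost particle of a branching subordinator $Y$. These systems were defined by Kagan and Véchambre [KV], following the work of Bertoin and Mallein [BM] on branching Lévy processes. Since their trajectories are monotone, they can be constructed without any exponential moment, and $\underline Y(t)$ may then grow like a fractional power of $t$. The exponent was found in [KV]. Our aim is to find the constant, the centring and the fluctuations.

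Let $\mathcal Q$ be the set of non-decreasing sequences $\mathbf x=(x_k)_{k\ge1}$ in $[0,\infty]$ that tend to $\infty$, and let $N_a(\mathbf x):=\#\{k\ge2:x_k<a\}$. Throughout, $\Lambda$ is a measure on $\mathcal Q$ that charges neither $(\infty,\infty,\dots)$ nor $(0,\infty,\dots)$, and
$$\int(1\wedge x_1)\,\Lambda(d\mathbf x)<\infty,\qquad \int N_a^2\,d\Lambda<\infty\quad\text{for all }a>0.\tag{1.1}$$

The branching subordinator with characteristics $(0,\Lambda)$ starts from one particle at the origin, the ancestor. Each particle carries an independent Poisson point process of intensity $ds\otimes\Lambda(d\mathbf x)$, where $s$ is its age. At an atom $(s,\mathbf x)$, a particle located at $z$ jumps to $z+x_1$ and has a child at $z+x_k$ for each $k\ge2$ with $x_k<\infty$. We call $x_k$ the displacement of that child. We write $Y(t)$ for the point measure of positions at time $t$ and $\xi$ for the trajectory of the ancestor. The function $\underline Y$ is non-decreasing. See [KV, Appendix A] for the construction.

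### 1.1 Examples of branching subordinators

Two examples from [KV] will illustrate the results. In both, particles follow stable subordinators with Laplace exponent $\lambda^\alpha$, $\alpha\in(0,1)$, and do not jump when they give birth.

* **Rare infinite branchings**, $\Lambda^{ri}_{\alpha,\beta}$ with $\beta\in(0,1)$. At rate $1$, a particle has children with displacements $(\log k)^\beta$, $k\ge2$.
* **Many binary branchings**, $\Lambda^{mb}_{\alpha,\theta}$ with $\theta>1$. At rate $e^{z^\theta}dz$, a particle has one child with displacement in $dz$.

### 1.2 Some more definitions

Let $\phi(\lambda):=\int(1-e^{-\lambda x_1})\Lambda(d\mathbf x)$ be the Laplace exponent of $\xi$. Define a measure $\mu$ on $[0,\infty)$ and a function $h$ by
$$\mu([0,a))=e^{h(a)}:=\int N_a\,d\Lambda .$$
As in [KV], let $M_a(\lambda)$ and $M_{2,a}(\lambda)$ be the $\Lambda$-integrals of $\sum_{k\ge2}e^{-\lambda x_k}\mathbf 1_{\{x_k<a\}}$ and of its square. Deleting all children with displacement at least $a$, together with their descendants, leaves a subsystem $Y^a$. By [KV, Section 1.2],
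$$\mathbb E\int e^{-\lambda z}\,Y^a(t)(dz)=e^{-t\kappa_a(\lambda)},\qquad\kappa_a:=\phi-M_a.\tag{1.2}$$
Inverting the Laplace transform and letting $a\to\infty$ gives
$$U_t(x):=\mathbb E\big[Y(t)([0,x])\big]=\sum_{n\ge0}\frac{t^n}{n!}\int\mathbb P(\xi(t)\le x-z)\,\mu^{*n}(dz).\tag{1.3}$$
Our centring, which depends only on $\phi$ and $\mu$, is
$$m(t):=\inf\{x:U_t(x)\ge1\}.$$

We measure the variability of the branchings by
$$R_c(a):=\frac{M_{2,a}(ca^\sigma)}{M_a(ca^\sigma)^2},\qquad c\ge0,$$
where $\sigma$ is the exponent in Assumption B below. The definition gives
$$|\log R_c(a)-\log R_0(a)|\le2ca^{1+\sigma}.\tag{1.4}$$

We write $f\asymp g$ if $f/g$ is eventually bounded away from $0$ and $\infty$. The letter $K$ denotes a positive constant, independent of $t$, which may change from line to line.

### 1.3 Main results

#### 1.3.1 Earlier results

For branching random walks with exponential moments, the minimum has an asymptotic speed by the Hammersley–Kingman–Biggins theorem. In the boundary case, Addario-Berry and Reed [AR] and Hu and Shi [HS] found the logarithmic correction, and Aïdékon [A] proved convergence to a randomly shifted Gumbel law. Outside that case, limit laws governed by one large jump were obtained by Barral, Hu and Madaule [BHM] and by Chen and Hou [CH]. Dyszewski and Gantert [DG] obtained such a law for stretched exponential displacements. These works assume either a finite Laplace transform somewhere or a finite mean number of children. Both fail here.

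To our knowledge, the best result in the present setting is [KV, Theorem 1.5]. Suppose that $\phi(\lambda)\sim C\lambda^\alpha$, that $h(a)\asymp a^{1+\sigma}$, that particles never jump when they give birth, and that
$$\limsup_{a\to\infty}R_c(a)<\infty\quad\text{for all sufficiently small }c>0.\tag{1.5}$$
That theorem then states that $\underline Y(t)\asymp t^\gamma$ almost surely, where
$$\gamma:=\frac1{1+\sigma(1-\alpha)}.$$

#### 1.3.2 The position up to a tight error

We allow simultaneous jumps and births, and we weaken the hypotheses on $\phi$ and on the variance.

**Assumption A.** For some $\alpha\in(0,1)$, $\phi(\lambda)\asymp\lambda^\alpha$ as $\lambda\to\infty$.

**Assumption B.** For some $\sigma>0$, $h(a)\asymp a^{1+\sigma}$ as $a\to\infty$.

**Assumption C.** $\log^+R_0(a)=O(a^{1+\sigma})$ as $a\to\infty$.

Some statements require the stronger condition
$$\log^+R_0(a)=o(a^{1+\sigma}),\tag{1.6}$$
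which still follows from (1.5), by (1.4). Under Assumption B we fix $a_0\ge1$ and $0<b_0\le B$ such that
$$h(a)\ge b_0a^{1+\sigma}\quad(a\ge a_0),\qquad h(a+1)\le Ba^{1+\sigma}\quad(a\ge1).\tag{1.7}$$
We also set $\overline R_c(a):=1+\sup_{a_0\le z\le a}R_c(z)$ and $\epsilon_t:=t^{-\gamma\sigma}\log t$.

**Theorem 1.1.** *Under Assumptions A, B and C, we have $m(t)\asymp t^\gamma$. There are $c_*,K>0$ such that the following hold for every $c\in[0,c_*]$.*

*(i) Almost surely, for all large $t$,*
$$-K\epsilon_t\le\underline Y(t)-m(t)\le K\big(\log\overline R_c(Kt^\gamma)+\log\log t\big)^{1/(1+\sigma)}.$$
*In particular, $\underline Y(t)\asymp t^\gamma$ almost surely. Under (1.6), $\underline Y(t)\sim m(t)$ almost surely.*

*(ii) If $R_c(a)=O(1)$, then $\underline Y(t)-m(t)$ is tight as $t\to\infty$.*

*(iii) If $R_c(a)=O(a^{-\sigma})$, then $\underline Y(t)=m(t)+O(\epsilon_t)$ almost surely.*

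Thus every system covered by [KV, Theorem 1.5] satisfies $\underline Y(t)=m(t)+O_{\mathbb P}(1)$. If at most $p$ children are born at a time, then $R_0\le pe^{-h}$, so (iii) applies and the error tends to zero.

#### 1.3.3 The limit constant and the limit law

Suppose now that $\phi(\lambda)\sim C\lambda^\alpha$. Set $b:=\limsup_{a\to\infty}h(a)/a^{1+\sigma}$ and
$$\ell:=\frac1\gamma\left(\frac{C}{\big[b(1+\sigma)^{1+\sigma}(1-\alpha)^\sigma\big]^{1-\alpha}}\right)^{\gamma},\qquad\lambda_t:=\Big(\frac C{\gamma\ell}\Big)^{\frac1{1-\alpha}}t^{\gamma\sigma},\qquad\tau_t:=\frac1{C\lambda_t^\alpha}.$$

**Theorem 1.2.** *Assume $\phi(\lambda)\sim C\lambda^\alpha$, Assumption B and (1.6). Then, almost surely,*
$$\liminf_{t\to\infty}\underline Y(t)/t^\gamma=\ell,$$
*and $\underline Y(t)/t^\gamma$ converges if and only if $h(a)/a^{1+\sigma}$ converges.*

**Theorem 1.3.** *Assume $\phi(\lambda)\sim C\lambda^\alpha$, $h(a)\sim ba^{1+\sigma}$ and $R_0(a)=o(a^{-\alpha\sigma})$. Let $m^*(t):=\inf\{x:U_t(x)\ge t/\tau_t\}$. Then $m^*(t)-m(t)\sim\gamma(1+\sigma)\lambda_t^{-1}\log t$ and, for every $u\in\mathbb R$,*
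$$\lim_{t\to\infty}\mathbb P\big(\lambda_t(\underline Y(t)-m^*(t))>u\big)=\mathbb E\exp\Big(-e^u\int_0^\infty e^{s-S(s)}ds\Big),$$
*where $S$ is a subordinator with Laplace exponent $\lambda^\alpha$.*

The integral is finite because $S(s)/s\to\infty$. Theorem 1.3 shows that the error in Theorem 1.1(iii) has the optimal order. The next result shows that the thresholds in Assumption C and (1.6) are also sharp.

**Proposition 1.4.** *Fix $\alpha$ and $\sigma$. To each non-decreasing function $w\ge0$ one can associate a measure $\Lambda^w$, without jumps at births, such that $\phi(\lambda)=\lambda^\alpha$, $\mu=\sum_{n\ge1}e^{n^{1+\sigma}}\delta_n$, $R_0\le2e^{w}$, and the following holds. For every $D>0$ there is $D'$, independent of $w$, such that*
$$\liminf_{a\to\infty}w(a)/a^{1+\sigma}>D'\quad\Longrightarrow\quad\liminf_{t\to\infty}\underline Y(t)/t^\gamma\ge D\quad\text{a.s.}$$

Here $m$ does not depend on $w$. So $\underline Y(t)\sim m(t)$ fails when $w$ is a large multiple of $a^{1+\sigma}$, and $\underline Y(t)\asymp t^\gamma$ fails whenever $w(a)/a^{1+\sigma}\to\infty$.

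In the two examples $b=C=1$, and we obtain the following expansions.

**Corollary 1.5.** *For $\Lambda^{ri}_{\alpha,\beta}$, let $\sigma=1/\beta-1$ and let $T$ be the first branching time. Then $\underline Y(t)-\ell t^\gamma\to\xi(T)$ almost surely. The limit has Laplace transform $1/(1+\lambda^\alpha)$.*

In particular, the error in Theorem 1.1(ii) need not tend to zero.

**Corollary 1.6.** *For $\Lambda^{mb}_{\alpha,\theta}$, let $\sigma=\theta-1$. Then Theorem 1.3 applies and, almost surely,*
$$\underline Y(t)=\ell t^\gamma-(1+o(1))\,t\lambda_t^{-2}+O(\epsilon_t).$$

The idea behind the proofs is as follows. A displacement $a$ provides about $e^{h(a)}$ particles, one of which may then have an exceptionally slow line of descent. This leads to a variational problem whose value is $m(t)+O(\epsilon_t)$. To realize a nearly optimal choice of displacements, we count particles by generation and ignore their birth times, which is legitimate because $\underline Y$ is monotone. In Theorem 1.3 only one large displacement is used. In the first moment it may occur at any time in $[0,t]$, whereas in the actual system it occurs at a time of order $\tau_t$. This explains the level $t/\tau_t$ in the definition of $m^*$.

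Truncation and exponential tilting are already used in [KV]. The local estimate in our appendix is a saddle-point estimate of the type proved by Jain and Pruitt [JP] and by Grzywny, Leżaj and Trojan [GLT]. The isolation of one large displacement is in the spirit of [BHM, CH, DG]. The rapidly growing generations of Section 4.2 resemble those that Amini, Devroye, Griffiths and Olver [ADGO] use to study explosion.

#### 1.3.4 Organization of the paper

Section 2 treats the examples and Proposition 1.4. It uses later results, and nothing later depends on it. Section 3 studies the centring and deduces Theorem 1.2 from Theorem 1.1. Sections 4 and 5 prove Theorems 1.1 and 1.3. Appendix A contains the estimates on the truncated process.

## 2 Application to examples

For the two examples of Section 1.1, we first compute the function $v(t)=m(t)+O(\epsilon_t)$ of Section 3, whose notation we use. In both examples $h(a)=a^{1+\sigma}+O(\log a)$. In the first, $M_1(\lambda)=e^{-\lambda(\log2)^\beta}$ and we put $\Delta_t:=0$. In the second, $M_1(\lambda)\sim1/\lambda$ and we put $\Delta_t:=t/\lambda_t$.

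Let $J_t^0(y):=\sup_{\lambda\ge0}(t\lambda^\alpha-\lambda y)$. By scaling and Section 3.3, the minimum of $a+y$ subject to $a^{1+\sigma}\ge J^0_t(y)$ is $\ell t^\gamma$, attained at $(a_*t^\gamma,y_*t^\gamma)$. Take $a\sim a_*t^\gamma$ and $y\sim y_*t^\gamma$. The suprema defining $J_t(y)$ and $J^0_t(y)$ are then attained at points equivalent to $\lambda_t$. Evaluating each at the maximizer of the other gives
$$h(a)-J_t(y)=a^{1+\sigma}-J_t^0(y)+(1+o(1))\Delta_t+O(\log t).$$
In this range $J_t$ and $J_t^0$ have slopes equivalent to $-\lambda_t$, and $\Delta_t/\lambda_t=o(t^\gamma)$. Shifting $y$ in the exact minimizer above therefore gives an upper bound on $v(t)$. By Lemma 3.4, the plan of Lemma 3.2(d) lies in the same range, and the opposite shift gives the matching lower bound. Hence
$$v(t)=\ell t^\gamma-(1+o(1))\Delta_t/\lambda_t+O(\epsilon_t).\tag{2.1}$$

### 2.1 Rare infinite branchings: proof of Corollary 1.5

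Here $R_c\equiv1$ and $v(t)=\ell t^\gamma+o(1)$. At time $T$ the ancestor has exactly $e^{h(a)}$ children below $\xi(T)+a$, for every $a$. Apply Proposition 4.3 with $g=1$ and $x=\xi(T)$. The Borel–Cantelli lemma along the integers and monotonicity give $\limsup(\underline Y(t)-\ell t^\gamma)\le\xi(T)$.

Conversely, the branching property at $T$ gives
$$\mathbb P\big(\underline Y(T+s)\le\xi(T)+x\big)\le U_s(x)+\int U_s(x-z)\,\mu(dz).$$
The integral is obtained from the series (1.3) for $U_s(x)$ by multiplying the $n$-th term by $n/s$. Only terms with $n\le x/(\log2)^\beta$ contribute. So the right side is at most $2U_s(x)$ for $x\le v(s)$ and $s$ large. By Lemma 3.3 and the Borel–Cantelli lemma, $\underline Y(T+s)\ge\xi(T)+\ell s^\gamma-o(1)$ along the integers. Monotonicity and $(s+T+1)^\gamma-s^\gamma\to0$ give the convergence. Finally, $T$ is a standard exponential variable independent of $\xi$, which gives the Laplace transform. ∎

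### 2.2 Many binary branchings: proof of Corollary 1.6

Here $R_0=e^{-h}$, so Theorems 1.1(iii) and 1.3 apply. The expansion follows from (2.1). ∎

### 2.3 Very rare large branchings: proof of Proposition 1.4

Let particles follow subordinators with exponent $\lambda^\alpha$, and let $k_n:=\lceil e^{n^{1+\sigma}+w(n)}\rceil$. A branching of type $n\ge1$ produces $k_n$ children with displacement $n$ and occurs at rate $e^{n^{1+\sigma}}/k_n\le e^{-w(n)}$. Then $\mu$ is as stated, and
$$M_{2,a}(0)=\sum_{n<a}e^{n^{1+\sigma}}k_n\le2e^{w(a)+2h(a)}.$$

For $a\ge1$ we have $M_a(2a^\sigma)\le\sum_{n\ge1}e^{-n}\le1$, so (1.2) gives
$$\mathbb E\big[Y^a(s)([0,x])\big]\le\exp\big(2a^\sigma x-s(2a^\sigma)^\alpha+s\big).\tag{2.2}$$
Taking $a=x+1$ yields $\int_0^\infty U_s(x)\,ds\le e^{3x^{1+\sigma}}$ for large $x$.

Choose $\vartheta>0$ so small that $q:=2(\vartheta D)^\sigma$ satisfies $qD<q^\alpha$, and set $D':=3\vartheta^{-1-\sigma}$. For large $n$, the expected number of type $n$ branchings that ever occur in $[0,n/\vartheta]$ is at most $e^{D'n^{1+\sigma}-w(n)}$. This is summable, so almost surely there are none for large $n$. For large $t$, every particle in $[0,Dt^\gamma]$ therefore belongs to $Y^a$ with $a=\vartheta Dt^\gamma$. By (2.2),
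$$\mathbb P\big(\underline Y^a(t)\le Dt^\gamma\big)\le\exp\big((qD-q^\alpha)t^{\gamma(1+\sigma)}+t\big).$$
This is summable over integer $t$, because $\gamma(1+\sigma)>1$. We conclude by the Borel–Cantelli lemma and monotonicity. ∎

## 3 The centring and its first order

This section uses Assumptions A and B, and $t$ is always large. Write $\omega:=t^{\gamma\sigma}$, so that
$$t^{1-\gamma}=\omega^{1-\alpha},\qquad t\omega^\alpha=\omega t^\gamma=t^{\gamma(1+\sigma)}.$$

### 3.1 A variational problem

For the process truncated at $1$, set $\psi:=\kappa_1$ and
$$V_t(y):=\mathbb E\big[Y^1(t)([0,y])\big],\qquad p_t(y):=\mathbb P(\underline Y^1(t)\le y),\qquad J_t(y):=\sup_{\lambda\ge0}\big(t\psi(\lambda)-\lambda y\big).$$
We identify $U_t$ and $V_t$ with the corresponding measures. The function $J_t$ is convex, non-increasing, and infinite on $(-\infty,0]$. By (1.2), $p_t\le V_t\le e^{-J_t}$. The following lemma is proved in Appendix A.

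**Lemma 3.1.** *Fix $D>1$. The following estimates are uniform as $t\to\infty$.*

*(a) For $0<y\le Dt^\gamma$, the supremum defining $J_t(y)$ is attained at $\lambda_{t,y}=-J_t'(y)\asymp(t/y)^{1/(1-\alpha)}$, and $J_t(y)\asymp t\lambda_{t,y}^\alpha$.*

*(b) For $t^\gamma/D\le y\le Dt^\gamma$, we have $p_t(y)\sim V_t(y)\asymp t^{-\gamma(1+\sigma)/2}e^{-J_t(y)}$.*

*(c) For $y$ as in (b) and $\lambda=\lambda_{t,y}$, the ratio*
$$\frac{V_{t-s}(y-z)}{e^{s\psi(\lambda)-\lambda z}\,V_t(y)}$$
*is at most $Ke^s$ for $s\in[0,t]$ and $z\in\mathbb R$. It tends to $1$ for $0\le s\le D\omega^{-\alpha}$ and $|z|\le D/\omega$.*

A *plan* is a tuple $(y;a_1,\dots,a_n)$ with $n\ge0$, $y>0$ and $a_i\ge1$. Its *length* is $y+\sum a_i$ and its *gain* is $\sum h(a_i)-J_t(y)$. It is *admissible* if its gain is non-negative. Let $v(t)$ be the infimum of the lengths of admissible plans.

By Lemma 3.1(a) and (1.7), the plan $(t^\gamma;Kt^\gamma)$ is admissible for $K$ large. We can thus fix $L$ with $v(t)\le Lt^\gamma/2$, and then $\eta>0$ with $\lambda_{t,y}\ge\eta\omega$ for $0<y\le Lt^\gamma$. It follows that
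$$J_t(y-r)\ge J_t(y)+\eta\omega r\qquad(y\le Lt^\gamma,\ r\ge0).\tag{3.1}$$
Set $A:=(\eta/2B)^{1/\sigma}t^\gamma$, so that $BA^\sigma=\eta\omega/2$. A plan is *reduced* if $a_i\ge A$ for all $i$. A reduced plan of length at most $Lt^\gamma$ has $n\le n_0$, where $n_0:=Lt^\gamma/A$ is a constant.

**Lemma 3.2.**

*(a) A plan of length at most $Lt^\gamma$ and gain at least $-t^{\gamma(1+\sigma)}$ has $y\ge t^\gamma/K$. In particular, $v(t)\asymp t^\gamma$.*

*(b) For $r>0$, a plan of length at most $v(t)-r$ has gain at most $-\eta\omega r$.*

*(c) If $|s-t|\le1/\omega$, then $|v(s)-v(t)|\le K/\omega$.*

*(d) There is a reduced admissible plan with $n\ge1$ and length at most $v(t)+1/\omega$.*

**Proof.** (a) We have $\sum h(a_i)\le B(Lt^\gamma)^{1+\sigma}$, hence $J_t(y)\le Kt^{\gamma(1+\sigma)}$. Now apply Lemma 3.1(a).

(b) Otherwise, by (3.1), increasing $y$ by slightly less than $r$ would give an admissible plan shorter than $v(t)$.

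(c) Take a plan that is admissible at time $t$ and has length at most $v(t)+1/\omega$. By (a), $\lambda_{s,y}\asymp\omega$. Thus $J_s(y)\le J_t(y)+|s-t|\,\psi(\lambda_{s,y})\le J_t(y)+1$. By (3.1), increasing $y$ by $K/\omega$ makes the plan admissible at time $s$. The same argument applies with $s$ and $t$ exchanged.

(d) Take an admissible plan of length at most $v(t)+1/\omega$. If $a_i<A$, delete it and add it to $y$. The length is unchanged, and the gain increases by at least $\eta\omega a_i-Ba_i^{1+\sigma}\ge0$. The resulting plan has $n\ge1$ because $J_t(y)>0$. ∎

### 3.2 The first moment

**Lemma 3.3.** *For $\epsilon_t\le r\le1$,*
$$U_t(v(t)-r)\le t^Ke^{-\eta\omega r},\qquad U_t(v(t)+r)\ge t^{-K}e^{\eta\omega r}.$$
*Consequently $m(t)=v(t)+O(\epsilon_t)$. In the setting of Theorem 1.3, the same holds for $m^*(t)$.*

**Proof.** Write $e^{*\nu}:=\sum_{n\ge0}\nu^{*n}/n!$. Let $\mu'$ and $\mu''$ be the restrictions of $\mu$ to $[1,A)$ and $[A,\infty)$. By (1.2),
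$$U_t=V_t*e^{*t\mu'}*e^{*t\mu''}.$$
By (1.7) and the choice of $A$,
$$\int e^{-\eta\omega z}\mu'(dz)\le\sum_{1\le j<A}e^{-\eta\omega j+Bj^{1+\sigma}}\le2e^{-\eta\omega/2}.$$
Using $V_t\le e^{-J_t}$ and (3.1), we deduce that for $y\le Lt^\gamma$,
$$\big(V_t*(e^{*t\mu'}-\delta_0)\big)([0,y])\le e^{-J_t(y)}\big(\exp(2te^{-\eta\omega/2})-1\big)\le e^{-J_t(y)-\eta\omega/3}.\tag{3.2}$$
Hence, for $x\le v(t)+1$,
$$U_t(x)\le2\sum_{n\le n_0}\frac{t^n}{n!}\int_{[A,x]^n}e^{-J_t(x-\sum z_i)}\,\mu(dz_1)\cdots\mu(dz_n).$$
Split each integral into the cells $\prod_i[a_i-1/\omega,a_i)$, where $a_i\in\omega^{-1}\mathbb Z$. There are at most $t^K$ cells, and each has mass at most $e^{\sum h(a_i)}$. On a cell, the integrand is at most $e^{-J_t(y)}$ with $y=x+n_0/\omega-\sum a_i$. Therefore
$$U_t(x)\le t^K\exp\big(\sup\{\text{gains of reduced plans of length }x+n_0/\omega\}\big).\tag{3.3}$$
Lemma 3.2(b) now gives the first inequality.

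For the second, take the plan of Lemma 3.2(d). Then
$$U_t(v(t)+r)\ge\frac1{n!}\,V_t(y+r-1/\omega)\prod_i\mu([1,a_i)).$$
Since $\mu([1,a_i))\ge e^{h(a_i)}/2$, the claim follows from Lemmas 3.1(b) and 3.2(a), from (3.1), and from admissibility. ∎

### 3.3 The limit constant: proof of Theorem 1.2

Assume $\phi(\lambda)\sim C\lambda^\alpha$. The function $\psi$ is concave and $\psi\sim\phi$, so $\psi'(\lambda)\sim\alpha C\lambda^{\alpha-1}$ by the monotone density theorem. Locally uniformly in $y>0$, we obtain
$$\frac{\lambda_{t,yt^\gamma}}\omega\to\Big(\frac{\alpha C}y\Big)^{\frac1{1-\alpha}},\qquad\frac{J_t(yt^\gamma)}{t^{\gamma(1+\sigma)}}\to j(y):=\frac{1-\alpha}\alpha(\alpha C)^{\frac1{1-\alpha}}y^{-\frac\alpha{1-\alpha}}.\tag{3.4}$$

The limiting problem is to minimize $y+\sum a_i$ over $n\ge0$ and $y,a_i>0$, subject to $b\sum a_i^{1+\sigma}\ge j(y)$. The case $n=0$ is infeasible. If $n\ge2$, merging the $a_i$ makes the constraint strict, and the length can then be decreased. So it remains to minimize the strictly convex function $y+(j(y)/b)^{1/(1+\sigma)}$. Its unique minimizer $y_*$ and the corresponding $a_*$ satisfy
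$$ba_*^{1+\sigma}=j(y_*),\qquad b(1+\sigma)a_*^\sigma=(\alpha C/y_*)^{1/(1-\alpha)}.$$
Solving gives $y_*=\alpha\gamma\ell$ and $a_*=(1-\alpha\gamma)\ell$. Thus the minimum is $\ell$, and $\lambda_{t,y}\sim\lambda_t$ whenever $y\sim y_*t^\gamma$. In this setting we take $L>\ell$, and $\eta$ so small that $A<a_*t^\gamma/2$.

**Lemma 3.4.** *Along a sequence of times $t\to\infty$, consider reduced plans of length at most $(\ell+o(1))t^\gamma$ and gain at least $-o(t^{\gamma(1+\sigma)})$. Then eventually $n=1$. Moreover $y\sim y_*t^\gamma$, $a_1\sim a_*t^\gamma$ and $h(a_1)\sim ba_1^{1+\sigma}$.*

**Proof.** By Lemma 3.2(a), every subsequence has a further subsequence along which $n$ is constant and all coordinates, divided by $t^\gamma$, have positive limits. By (3.4) and the definition of $b$, the limit is feasible for the limiting problem and has length at most $\ell$. It is therefore the minimizer. Finally, $h(a_1)\ge J_t(y)-o(t^{\gamma(1+\sigma)})=(b+o(1))a_1^{1+\sigma}$, and the reverse inequality holds by the definition of $b$. ∎

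**Proof of Theorem 1.2.** By Theorem 1.1(i) and Lemma 3.3, it suffices to prove the statements for $v(t)$. Lemma 3.4, applied to the plans of Lemma 3.2(d), shows that $\liminf v(t)/t^\gamma\ge\ell$.

Next, let $t\to\infty$ along a sequence on which $h(a_*t^\gamma)\sim b(a_*t^\gamma)^{1+\sigma}$. For each $\delta>0$, the plan $((y_*+\delta)t^\gamma;a_*t^\gamma)$ is eventually admissible, so $v(t)/t^\gamma\to\ell$ along this sequence. Such a sequence always exists. If $h(a)/a^{1+\sigma}$ converges, every sequence is of this kind.

Conversely, suppose that $v(t)/t^\gamma$ converges. Its limit is $\ell$, so Lemma 3.4 provides $a_1(t)\sim a_*t^\gamma$ with $h(a_1(t))\sim ba_1(t)^{1+\sigma}$ as $t\to\infty$. Since $h$ is monotone, $h(a)\sim ba^{1+\sigma}$. ∎

## 4 Position of the leftmost particle: proof of Theorem 1.1

By Lemmas 3.2 and 3.3, $m(t)\asymp t^\gamma$ and we may replace $m$ by $v$. Let $t_k:=k^{1/(2+\sigma)}$, so that $t_{k+1}-t_k\le t_k^{-1-\sigma}$. By Lemma 3.2(c) and the monotonicity of $\underline Y$, it suffices to prove the almost sure bounds along $(t_k)$. Probabilities of order $t^{-4-2\sigma}$ are summable along this sequence.

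### 4.1 Lower bound

We have $\mathbb P(\underline Y(t)\le x)\le U_t(x)$. By Lemma 3.3, this is at most $t^{-4-2\sigma}$ for $x=v(t)-K\epsilon_t$ with $K$ large. The Borel–Cantelli lemma gives the lower bound in all three parts of the theorem.

### 4.2 Upper bound

We first choose a plan for which $R_c$ controls $R_0$ without the exponential loss in (1.4).

**Lemma 4.1.** *There is $c_*>0$ such that, for large $t$, some admissible plan of length at most $v(t)+1/\omega$ satisfies $1\le n\le n_0$, $y\asymp t^\gamma$, $a_i\asymp t^\gamma$, and*
$$R_0(a_i)\le16R_c(a_i)\qquad\text{for all }i\le n\text{ and }c\in[0,c_*].$$

**Proof.** Start from the plan of Lemma 3.2(d), and set $\bar\lambda:=b_0A^\sigma/2\le\eta\omega$. For each $i$, choose $a\in(0,a_i]$ such that
$$h(a)-\bar\lambda a\ge\max\Big(h(a_i)-\bar\lambda a_i,\ \sup_{0<z\le a_i}(h(z)-\bar\lambda z)-1\Big).$$
Replace $a_i$ by $a$ and add $a_i-a$ to $y$. The length is unchanged and, by (3.1), the gain does not decrease. Also $h(a)\ge h(a_i)-\bar\lambda a_i\ge b_0A^{1+\sigma}/2$, so $a\asymp t^\gamma$ by (1.7). Lemma 3.2(a) gives $y\asymp t^\gamma$.

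Let $c_*:=\bar\lambda/(2L^\sigma\omega)$, which is a constant. For $c\le c_*$, the number $\lambda:=ca^\sigma$ is at most $\bar\lambda/2$. Since $h(a-r)\le h(a)+1-\bar\lambda r$,
$$e^{\lambda a}M_a(\lambda)=e^{h(a)}+\int_0^a\lambda e^{\lambda r+h(a-r)}dr\le(1+e)\,e^{h(a)}\le4e^{h(a)}.$$
Therefore $M_{2,a}(0)\le e^{2\lambda a}M_{2,a}(\lambda)\le16R_c(a)e^{2h(a)}$. ∎

The ancestor forms generation $0$, and the children of generation $g$ form generation $g+1$. Let $Z_g(x)$ be the number of particles of generation $g$ born in $[0,x]$, *at any time*. It is measurable for the $\sigma$-field $\mathcal G_g$ generated by the Poisson processes of generations $0,\dots,g-1$.

Given $\mathcal G_g$, the particles of generation $g$ start independent copies of $Y$. Suppose that one of them is born in $[0,x]$ at time $s$, and that its copy has a particle in $[0,y]$ at age $t$. Then $\underline Y(t)\le\underline Y(s+t)\le x+y$. Hence, for $\mathcal G_g$-measurable $x$,
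$$\mathbb P\big(\underline Y(t)>x+y\mid\mathcal G_g\big)\le\exp\big(-p_t(y)Z_g(x)\big).\tag{4.1}$$

A subordinator without drift satisfies $\xi(\delta)/\delta\to0$ almost surely as $\delta\downarrow0$ [B, Proposition III.8]. Fix $\delta_0\in(0,1]$ such that $\mathbb P(\xi(\delta)\le\delta)\ge1/2$ for all $\delta\le\delta_0$.

**Lemma 4.2.** *Let $0<\delta\le\delta_0$, $a\ge a_0$ and $H\ge1$, and let $x$ be $\mathcal G_g$-measurable. On $\{Z_g(x)\ge H\}$,*
$$\mathbb P\Big(Z_{g+1}(x+a+\delta)<\tfrac14H\delta e^{h(a)}\,\Big|\,\mathcal G_g\Big)\le\exp\Big(-\frac H{32(1+R_0(a)/\delta)}\Big).$$

**Proof.** Let $X:=\sum N_a(\mathbf x)\mathbf 1_{\{\xi(s-)\le\delta\}}$, where the sum is over the atoms $(s,\mathbf x)$ of the ancestor with $s\le\delta$. The compensation formula gives $\mathbb EX\ge\delta e^{h(a)}/2$. Dropping the indicator gives $\mathbb EX^2\le\delta^2e^{2h(a)}(1+R_0(a)/\delta)$. Neither bound needs independence between jumps and births.

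On $\{Z_g(x)\ge H\}$, the variable $Z_{g+1}(x+a+\delta)$ conditionally dominates a sum of $k=\lceil H\rceil$ independent copies of $X$. For $q\ge0$ we have $\mathbb Ee^{-qX}\le\exp(-q\,\mathbb EX+q^2\,\mathbb EX^2/2)$. Take $q=\mathbb EX/(2\mathbb EX^2)$. By Markov's inequality, the sum is below $k\,\mathbb EX/2$ with probability at most $\exp(-k(\mathbb EX)^2/(8\mathbb EX^2))$. ∎

From now on, fix $c\in[0,c_*]$, let $(y;a_1,\dots,a_n)$ be the plan of Lemma 4.1, and put $\overline R:=\overline R_c(Lt^\gamma)$. For $a=a_i$, the bound of Lemma 4.2 is at most
$$\exp\big(-H\delta/(544\,\overline R)\big).\tag{4.2}$$

**Proposition 4.3.** *There is $K_0$ such that, for large $t$, every $g\ge1$ and every $\mathcal G_g$-measurable $x$,*
$$\mathbb P\Big(Z_g(x+a_1)\ge\overline R\,\omega^{-2}e^{h(a_1)},\ \ \underline Y(t)>x+v(t)+K_0\epsilon_t\Big)\le e^{-t}.$$

**Proof.** Starting from $H=\overline R\omega^{-2}e^{h(a_1)}$, apply Lemma 4.2 successively to $a_2,\dots,a_n$ with $\delta=1/\omega$. Each step multiplies $H$ by $e^{h(a_i)}/(4\omega)\ge1$. By (4.2), each step fails with probability at most $\exp(-e^{h(a_1)}/(544\omega^3))\le e^{-t^2}$. If no step fails, then
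$$Z_{g+n-1}\Big(x+\sum a_i+n_0/\omega\Big)\ge t^{-K}e^{\sum h(a_i)}\ge t^{-K}e^{J_t(y)}.$$
By Lemma 3.1(b) and (3.1), $p_t(y+r)\ge t^{-K}e^{-J_t(y)+\eta\omega r}$ for $r\in[0,1]$. If $r$ is a large multiple of $\epsilon_t$, the product of these two lower bounds exceeds $t^2$. We conclude by (4.1). ∎

It remains to produce the particles required by Proposition 4.3. The ancestor has infinitely many children, so $\zeta_H:=\min\{k\in\mathbb N:Z_1(k)\ge H\}$ is almost surely finite for every $H$.

**Proof of Theorem 1.1(ii).** Here $\overline R$ is bounded. Fix $H\ge1$. By Lemma 4.2 and (4.2), $Z_2(\zeta_H+\delta_0+a_1)\ge\delta_0e^{h(a_1)}/4$ with probability at least $1-e^{-H/K}$, where $K$ does not depend on $H$. Proposition 4.3 gives
$$\limsup_{t\to\infty}\mathbb P\big(\underline Y(t)>v(t)+\zeta_H+2\big)\le e^{-H/K}.$$
Since $H$ is arbitrary, tightness follows. ∎

**Proof of Theorem 1.1(iii).** Here $\overline R$ is bounded and $R_0(a_1)=O(1/\omega)$. Let $X$ be the sum of $N_{a_1}(\mathbf x)$ over the atoms of the ancestor with $s\le\delta$. The exponential formula gives
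$$\mathbb Ee^{-qX}\le\exp\big(-q\delta e^{h(a_1)}+q^2\delta M_{2,a_1}(0)/2\big).$$
As in Lemma 4.2, $\mathbb P(X<\delta e^{h(a_1)}/2)\le e^{-\delta/(8R_0(a_1))}$. This is at most $t^{-4-2\sigma}$ if $\delta$ is a large multiple of $\epsilon_t$. Almost surely, $\xi(\delta)\le\delta$ for large $t$, and then $Z_1(\delta+a_1)\ge X$. We conclude by Proposition 4.3 with $g=1$ and $x=\delta$, and the Borel–Cantelli lemma. ∎

**Proof of Theorem 1.1(i).** We first build a large population near the origin. By Assumption C, there is $B'>0$ with $R_0(a)\le e^{B'a^{1+\sigma}}$ for large $a$. Let $\varrho:=1+b_0/(4B')$, take $q_0$ large, and define
$$q_j:=\varrho^jq_0,\qquad z_0:=\zeta_{e^{q_0}},\qquad z_{j+1}:=z_j+(q_j/2B')^{1/(1+\sigma)}+\delta_0.$$
For $a=(q_j/2B')^{1/(1+\sigma)}$ we have $R_0(a)\le e^{q_j/2}$ and $e^{q_j}\delta_0e^{h(a)}/4\ge e^{q_{j+1}}$. By Lemma 4.2, the event
$$\Omega_{q_0}:=\{Z_{j+1}(z_j)\ge e^{q_j}\text{ for all }j\ge0\}$$
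has probability at least $1-\sum_j\exp(-e^{q_j/3})$. This tends to $1$ as $q_0\to\infty$. Summing a geometric series gives $z_j\le z_0+Kq_j^{1/(1+\sigma)}$, with $K$ independent of $q_0$.

Let $H_t:=\overline R(\log t)^2$, and let $j=j(t)$ be the least index with $e^{q_j}\ge H_t$. For large $t$ we have $q_j\le\varrho\log H_t$. By Lemma 4.2 and (4.2),
$$\mathbb P\Big(Z_{j+1}(z_j)\ge H_t,\ \ Z_{j+2}(z_j+\delta_0+a_1)<\tfrac14H_t\delta_0e^{h(a_1)}\Big)\le e^{-\delta_0(\log t)^2/544}.$$
Apply Proposition 4.3 with $g=j+2$ and $x=z_j+\delta_0$, and then the Borel–Cantelli lemma. Almost surely on $\Omega_{q_0}$, for all large $t=t_k$,
$$\underline Y(t)\le v(t)+z_0+2+K(\log H_t)^{1/(1+\sigma)}.$$
Since $H_t\to\infty$, doubling $K$ absorbs $z_0+2$. Letting $q_0\to\infty$ proves the upper bound. The last two assertions of (i) follow by taking $c=0$. ∎

## 5 Convergence in law: proof of Theorem 1.3

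### 5.1 One large displacement

Let $I=[a_-,a_+)$ with $a_\pm=(a_*\pm\delta)t^\gamma$ and $\delta>0$ small, and let $\mu_I$ be the restriction of $\mu$ to $I$. Call a particle *regular* if its ancestral line contains exactly one displacement in $[1,\infty)$, and this displacement lies in $I$. For $s\le t$, put
$$G_s(x):=\int_IV_s(x-a)\,\mu(da).$$
At time $t$, the regular particles have mean measure $\int_0^tV_s*\mu_I*V_{t-s}\,ds=t\mu_I*V_t$. The mean number of other particles in $[0,x]$ is therefore $E_t(x):=U_t(x)-tG_t(x)$.

**Lemma 5.1.** *One can let $\delta=\delta(t)\to0$ in such a way that, for large $t$,*
$$E_t(x)\le e^{-\eta\omega/4}(1+G_t(x))\qquad\text{whenever }|x-v(t)|\le1.$$

**Proof.** First fix $\delta$ and write
$$U_t-t\mu_I*V_t=V_t*(e^{*t\mu'}-\delta_0)*t\mu_I+V_t*e^{*t\mu'}*(e^{*t\mu''}-t\mu_I).$$
By (3.2) and Lemma 3.1(b), the first measure gives $[0,x]$ mass at most $t^Ke^{-\eta\omega/3}G_t(x)$.

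The second measure is bounded as in (3.3), except that the supremum is now restricted to plans with $n\ne1$ or $|a_1-a_*t^\gamma|\ge\delta t^\gamma/2$. Since $v(t)\sim\ell t^\gamma$, Lemma 3.4 shows that this supremum is eventually at most $-k_\delta t^{\gamma(1+\sigma)}$, for some $k_\delta>0$. As $\omega=o(t^{\gamma(1+\sigma)})$, the inequality holds eventually for each fixed $\delta$. It therefore holds when $\delta$ decreases slowly enough. ∎

Fix such a function $\delta(t)$. Uniformly for $a\in I$ and $|x-v(t)|\le1$, we have $\lambda_{t,x-a}\sim\lambda_t$ and $\psi(\lambda_{t,x-a})\sim1/\tau_t$. Lemma 3.1(c) gives
$$G_{t-s}(x-z)\sim e^{s/\tau_t-\lambda_tz}\,G_t(x),\tag{5.1}$$
uniformly for bounded $s/\tau_t$ and $\lambda_t|z|$. For each fixed $\varepsilon>0$, it also gives
$$V_{t-s}(x-a-z)\le Ke^{(1+\varepsilon)s/\tau_t-(1-\varepsilon)\lambda_tz}\,V_t(x-a)\qquad(0\le s\le t,\ z\ge0).\tag{5.2}$$

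The measure $V_t$ has a density (Appendix A), so $U_t(\cdot)$ is continuous. Lemmas 3.3 and 5.1 then give $G_t(m(t))\sim1/t$ and $G_t(m^*(t))\sim1/\tau_t$. By (5.1), $\log G_t$ increases by $1+o(1)$ over each interval of length $1/\lambda_t$ between these two points. Hence
$$\lambda_t\big(m^*(t)-m(t)\big)\sim\log(t/\tau_t)\sim\gamma(1+\sigma)\log t.$$

From now on, let $x:=m^*(t)+u/\lambda_t$. Then
$$G_t(x)\sim e^u/\tau_t,\qquad E_t(x)\to0.\tag{5.3}$$

### 5.2 The large displacement occurs early

Choose $\varepsilon>0$ with $2^{1-\alpha}(1-\varepsilon)^\alpha>1+2\varepsilon$, and set $\lambda':=(1-\varepsilon)\lambda_t/2$. For large $t$ we have $2\psi(\lambda')\ge(1+2\varepsilon)/\tau_t$. By (1.2) and the branching property,
$$W(s):=e^{s\psi(\lambda')}\int e^{-\lambda'z}\,Y^1(s)(dz)$$
is a non-negative martingale with mean one. Thus $\mathbb P(\sup_sW(s)>D)\le1/D$. When $W(s)\le D$,
$$\int e^{-2\lambda'z}\,Y^1(s)(dz)\le\Big(\int e^{-\lambda'z}\,Y^1(s)(dz)\Big)^2\le D^2e^{-(1+2\varepsilon)s/\tau_t}.$$

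Fix $r>0$. Consider the regular particles in $[0,x]$ at time $t$ whose large displacement occurred at a time $s>r\tau_t$ with $W(s-)\le D$. By the compensation formula, (5.2) and (5.3), their mean number is
$$\mathbb E\int_{r\tau_t}^t\mathbf 1_{\{W(s)\le D\}}\int G_{t-s}(x-z)\,Y^1(s)(dz)\,ds\le KD^2G_t(x)\int_{r\tau_t}^\infty e^{-\varepsilon s/\tau_t}ds\le KD^2e^{-\varepsilon r},$$
where $K$ depends on neither $r$ nor $D$. Moreover, $Y^1$ branches at a finite rate and $\tau_t\to0$. With probability tending to one, it therefore contains only the ancestor until time $r\tau_t$.

Let $\mathcal E_r$ be the event that some regular particle is in $[0,x]$ at time $t$, and that its large displacement is that of a child of the ancestor born by time $r\tau_t$. Then $\mathcal E_r\subset\{\underline Y(t)\le x\}$. Together with (5.3), the estimates above show that
$$\limsup_{t\to\infty}\mathbb P\big(\{\underline Y(t)\le x\}\setminus\mathcal E_r\big)\le1/D+KD^2e^{-\varepsilon r}.\tag{5.4}$$

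### 5.3 The children of the ancestor

Put $f_s(a):=p_{t-s}(x-\xi(s-)-a)\mathbf 1_I(a)$ and
$$\Gamma:=\sum_{(s,\mathbf x):\,s\le r\tau_t}\ \sum_{k\ge2}f_s(x_k),\qquad\widehat\Gamma:=\int_0^{r\tau_t}\!\!\int f_s\,d\mu\,ds,$$
where the first sum is over the atoms of the ancestor. Given these atoms, $\mathcal E_r^c$ has probability $\prod(1-f_s(x_k))$. By (5.2) and $V_t\le e^{-J_t}$, the numbers $f_s(a)$ tend to zero uniformly for $s\le r\tau_t$. Hence
$$\mathbb P(\mathcal E_r^c)=\mathbb Ee^{-\Gamma}+o(1).\tag{5.5}$$

Since $\tau_t\phi(q\lambda_t)\to q^\alpha$, the process $\lambda_t\xi(\tau_t\,\cdot)$ converges in law to $S$. In particular, $\lambda_t\xi(r\tau_t)$ is tight. Lemma 3.1(b), (5.1) and (5.3) now give
$$\widehat\Gamma=(1+o_{\mathbb P}(1))\,e^u\int_0^re^{s-\lambda_t\xi(\tau_ts)}ds\ \xrightarrow{(d)}\ e^u\int_0^re^{s-S(s)}ds.\tag{5.6}$$

We next show that $\Gamma-\widehat\Gamma\to0$ in $L^2$, with constants that may now depend on $r$. By (5.2), $f_s\le K\bar f$ for $s\le r\tau_t$, where
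$$\bar f(a):=V_t\big(x-\max(a,a_-)\big)\mathbf 1_{\{a<a_+\}}.$$
This function is non-increasing, right-continuous and constant on $[0,a_-]$. So $\bar f=\int\mathbf 1_{[0,a)}\,\nu(da)$ for some finite measure $\nu$ on $[a_-,a_+]$. Minkowski's inequality gives
$$\Big\|\sum_{k\ge2}\bar f(x_k)\Big\|_{L^2(\Lambda)}\le\int\|N_a\|_{L^2(\Lambda)}\,\nu(da)\le\sup_{[a_-,a_+]}R_0^{1/2}\int\bar f\,d\mu.$$
Since $E_t(x)\ge t\,\mu([1,a_-))V_t(x-a_-)$, we also have
$$\int\bar f\,d\mu=G_t(x)+e^{h(a_-)}V_t(x-a_-)\le G_t(x)+2E_t(x)/t=O(1/\tau_t).$$
The isometry for compensated Poisson integrals therefore yields
$$\mathbb E\big[(\Gamma-\widehat\Gamma)^2\big]\le K\tau_t^{-1}\sup_{[a_-,a_+]}R_0 .$$
This tends to zero, because $\tau_t^{-1}\asymp t^{\gamma\alpha\sigma}$ and $R_0(a)=o(a^{-\alpha\sigma})$.

By (5.5) and (5.6), $\mathbb P(\mathcal E_r^c)\to\mathbb E\exp(-e^u\int_0^re^{s-S(s)}ds)$. Letting $r\to\infty$ and then $D\to\infty$ in (5.4) completes the proof. ∎

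## Appendix A. The truncated process: proof of Lemma 3.1

**Step 1: the exponent.** Let $\Pi$ be the measure on $(0,\infty)$ obtained by adding $\mu|_{(0,1)}$ to the Lévy measure of $\xi$. Then
$$\psi(\lambda)=\int(1-e^{-\lambda z})\,\Pi(dz)-\mu([0,1)),$$
and Assumption A gives $\int(1\wedge\lambda z)\Pi(dz)\asymp\lambda^\alpha$. Apply this estimate at $\lambda/\delta$ and at $\delta\lambda$. It shows that the regions $z\le\delta/\lambda$ and $z>1/(\delta\lambda)$ contribute at most $K\delta^{1-\alpha}\lambda^\alpha$ and $K\delta^\alpha\lambda^\alpha$ to the last integral. For a small fixed $\delta$, the remaining region thus has $\Pi$-mass at least $\lambda^\alpha/K$. After rescaling $\lambda$,
$$\Pi\big((\delta^2/\lambda,1/\lambda]\big)\ge\lambda^\alpha/K\qquad\text{for large }\lambda.$$
Hence $\int f(\lambda z)\Pi(dz)\asymp\lambda^\alpha$ whenever $0\le f(z)\le K(1\wedge z)$ and $f$ is continuous and positive on $(0,1]$. In particular, each of
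$$\lambda\psi'(\lambda),\quad-\lambda^2\psi''(\lambda),\quad\lambda^3\psi'''(\lambda),\quad\psi(\lambda)-\lambda\psi'(\lambda),\quad2\psi(\lambda/2)-\psi(\lambda),\quad\lambda^2\!\int_{(0,1/\lambda]}\!z^2\,\Pi(dz)\tag{A.1}$$
has order $\lambda^\alpha$. The maximizer $\lambda_{t,y}$ solves $t\psi'(\lambda)=y$, and there $J_t(y)=t(\psi(\lambda)-\lambda\psi'(\lambda))$. This proves (a).

**Step 2: a local limit theorem.** Under $P^\lambda$, let $X$ be a subordinator without drift and with Lévy measure $e^{-\lambda z}\Pi(dz)$. Comparing Laplace transforms gives
$$V_s(dz)=e^{\lambda z-s\psi(\lambda)}P^\lambda(X_s\in dz).\tag{A.2}$$
For $s\ge1$, put $\Sigma_s^2:=s\lambda^2|\psi''(\lambda)|\asymp s\lambda^\alpha$. Let $\chi$ be the characteristic function of $\lambda(X_s-s\psi'(\lambda))/\Sigma_s$. Taylor's formula and (A.1) give $\log\chi(u)=-u^2/2+O(|u|^3/\Sigma_s)$.

Let $q=|u|/\Sigma_s$. Restricting the following integral to $z\le1/(\lambda\max(1,q))$ and using (A.1), we get
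$$-\log|\chi(u)|=s\int\big(1-\cos(q\lambda z)\big)e^{-\lambda z}\,\Pi(dz)\ge\frac{\Sigma_s^2\min(q^2,q^\alpha)}K\ge\frac{\min(u^2,|u|^\alpha)}K.$$
By Fourier inversion and dominated convergence, the normalized variable has a density $\varphi_s$. As $\lambda\to\infty$, this density converges to the standard normal density, uniformly on $\mathbb R$ and in $s\ge1$.

For fixed $\rho>0$, set
$$Q^\rho_s(y):=E^\lambda\big[e^{-\rho\lambda(y-X_s)};X_s\le y\big].$$
For $s\ge1$ we then have
$$Q^\rho_s(y)=\frac1{\Sigma_s}\int_0^\infty e^{-\rho r}\,\varphi_s\Big(\frac{\lambda(y-s\psi'(\lambda))-r}{\Sigma_s}\Big)dr.$$
Thus $Q_s^\rho\le1$ always, and $Q_s^\rho\le K/\Sigma_s$ for $s\ge1$. Moreover, $Q^1_s(y)\sim1/(\sqrt{2\pi}\,\Sigma_s)$ when $\lambda(y-s\psi'(\lambda))$ stays bounded.

Now let $y\asymp t^\gamma$ and $\lambda=\lambda_{t,y}\asymp\omega$. By (A.2), $V_t(y)=e^{-J_t(y)}Q^1_t(y)$, which gives the estimate of $V_t$ in (b). The ratio in (c) equals $Q^1_{t-s}(y-z)/Q^1_t(y)$. It is at most $K$ for $s\le t/2$, and at most $K\Sigma_t\le Ke^s$ for $s>t/2$. In the smaller range of (c), $\Sigma_{t-s}\sim\Sigma_t$ and
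$$\lambda\big(y-z-(t-s)\psi'(\lambda)\big)=s\lambda\psi'(\lambda)-\lambda z=O(1),$$
so the ratio tends to $1$.

**Step 3: the second moment.** It remains to show that $p_t(y)\sim V_t(y)$. Let $\mathcal Z:=Y^1(t)([0,y])$. Decompose each ordered pair of distinct particles at the branching where their lines separate. At a branching $\mathbf x$ there are $N_1(\mathbf x)(N_1(\mathbf x)+1)$ ordered pairs of outgoing lines. These lines evolve independently, and none starts to the left of the branching position. The compensation formula and (1.1) give
$$\mathbb E[\mathcal Z(\mathcal Z-1)]\le K\int_0^t\!\!\int V_{t-s}(y-z)^2\,V_s(dz)\,ds.$$

By (A.1), we can fix $\vartheta<1/2$, close to $1/2$, such that $2\psi(\vartheta\lambda)-\psi(\lambda)\ge\lambda^\alpha/K$. By (1.2),
$$V_{t-s}(y-z)\le e^{\vartheta\lambda(y-z)-(t-s)\psi(\vartheta\lambda)}\mathbf 1_{\{z\le y\}}.$$
Using (A.2) and splitting the time integral at $t/2$, we obtain
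$$\mathbb E[\mathcal Z(\mathcal Z-1)]\le Ke^{-J_t(y)}\int_0^te^{-(t-s)\lambda^\alpha/K}\,Q_s^{1-2\vartheta}(y)\,ds\le Ke^{-J_t(y)}\Big(te^{-t\lambda^\alpha/(2K)}+\frac1{\lambda^\alpha\Sigma_t}\Big).$$
This is $o(V_t(y))$. Since $\mathbb E\mathcal Z-\mathbb E[\mathcal Z(\mathcal Z-1)]\le\mathbb P(\mathcal Z\ge1)\le\mathbb E\mathcal Z$, part (b) follows. ∎
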